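\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title{The Cauchy problem for the multi-dimensional compressible Navier--Stokes--Korteweg system: Global smooth solutions from arbitrary finite-energy data with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Lei and Zhou [arXiv:2604.23652] constructed global strong solutions of the Navier--Stokes--Korteweg system in $\R^2$ and $\R^3$, with viscosity of order $\rho^\alpha$, $\alpha<1$, for large $H^3\times H^2$ data away from vacuum. We show that existence requires neither the regularity nor the positivity of the data. Every initial state of finite energy, possibly with vacuum regions and unbounded density, generates a global solution that is smooth and has positive density for all $t>0$. This solution converges uniformly to equilibrium at the rate $t^{-N/4}$, and its bounds depend on the data only through the energy. We also enlarge the ranges of the viscosity exponent, the adiabatic exponent and the capillarity--viscosity ratio. The main step is a gain of velocity moments that stays valid near vacuum. It combines a moment lemma of kinetic type with a summable bound on the time during which a unit cube sees extreme densities.
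\end{abstract}

\section{Introduction}

We consider the Navier--Stokes--Korteweg system in $\R^N$, $N=2,3$:
\begin{equation}\label{nsk}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho^\gamma
=\dv\bigl(2\mu(\rho)\mathbb Du\bigr)+\nabla\bigl(\lambda(\rho)\dv u\bigr)+\dv\mathbb K .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$, and $\mathbb Du$ is the symmetric part of $\nabla u$. The capillary force, which goes back to Korteweg \cite{K} and Dunn and Serrin \cite{DS}, is
\[
\dv\mathbb K=\rho\nabla\Bigl(\kappa(\rho)\Delta\rho+\tfrac12\kappa'(\rho)|\nabla\rho|^2\Bigr).
\]
The model case is the family
\begin{equation}\label{power}
\mu(\rho)=\nu\rho^\alpha,\qquad \lambda(\rho)=2\nu(\alpha-1)\rho^\alpha,\qquad
\kappa(\rho)=\varepsilon^2\alpha^2\rho^{2\alpha-3},\qquad \nu,\varepsilon>0,
\end{equation}
which satisfies the Bresch--Desjardins (BD) relation $\lambda=2(\rho\mu'-\mu)$.

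For $\alpha=1$ one obtains the quantum Navier--Stokes equations. Global weak solutions with vacuum were constructed by J\"ungel \cite{J}, Antonelli and Spirito \cite{AS}, Lacroix-Violet and Vasseur \cite{LV} and, in the whole space, Antonelli, Hientzsch and Spirito \cite{AHS}. These works rest on the entropy of Bresch, Desjardins and Lin \cite{BDL}. For $\nu=\varepsilon$ and regular positive data, global strong solutions were found by Huang, Meng and Zhang \cite{HMZ} on the torus and by Huang, Gu and Lei \cite{HGL} in $\R^N$.

For $\alpha<1$ the effective velocity solves a system of Lam\'e type, and the maximum principle is lost. Gu, Huang, Meng and Zhou \cite{GHMZ} nevertheless obtained large strong solutions on the torus, and Huang, Lei and Zhou \cite{HLZ} treated the Cauchy problem with far-field density $1$. They assume
\begin{equation}\label{strongdata}
\inf\rho_0>0,\qquad \rho_0-1\in H^3,\qquad u_0\in H^2,
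\end{equation}
together with $\alpha>\frac{\sqrt5-1}2$ if $N=2$, and $\alpha>0.778\ldots$, $\gamma<\frac{15\alpha-7}3$ if $N=3$. They also need $\varepsilon\le\nu$ and
\begin{equation}\label{old}
\frac{2\alpha}{1-\alpha}<\frac{4(1-\beta)(N\alpha-N+1)}{\bigl(\beta+\sqrt N(1-\alpha)(1-\beta)\bigr)^2},
\qquad \beta=\sqrt{1-\varepsilon^2/\nu^2},
\end{equation}
which keeps $\varepsilon/\nu$ above roughly $0.96$. Huang and Meng \cite{HM} raised the bound on $\gamma$ to $\frac{111\alpha^2-122\alpha+33}{21\alpha-13}$ on the torus and proved convergence to equilibrium there. They asked for uniform estimates and the large-time behavior in the whole space. Most recently, Gu, Huang and Lei \cite{GHL} studied regular positive densities that decay algebraically at infinity. They reached $\alpha>\frac12$ and $\sqrt{2\alpha-1}<\varepsilon/\nu\le1$ for $N=2$. For $N=3$ they reached $\alpha>0.6781\ldots$ and $\gamma\le6\alpha-3$, again with an explicit range of $\varepsilon/\nu\le1$.

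All these strong solutions start from a regular density that is positive at every point. For degenerate Navier--Stokes equations, vacuum is known to disappear after a finite time in one dimension (Li, Li and Xin \cite{LLX}) and under spherical symmetry \cite{HMZ2}. We prove that for \eqref{nsk} vacuum and all singularities of the data disappear immediately, with no symmetry and with no assumption beyond finite energy.

We prescribe $(\rho,u)|_{t=0}=(\rho_0,u_0)$ and the far-field state $(\rho,u)=(1,0)$. The energy is
\[
E(\rho,u)=\int_{\R^N}\Bigl(\frac12\rho|u|^2+\Pi(\rho)+\frac12|\nabla\Psi(\rho)|^2\Bigr)dx,
\qquad \Psi(s)=\int_0^s\sqrt{\kappa(r)}\,dr,
\]
where $\Pi''(s)=\gamma s^{\gamma-2}$ and $\Pi(1)=\Pi'(1)=0$. We allow all coefficients $\mu,\lambda,\kappa\in C^\infty(0,\infty)$, $\kappa>0$, such that
\begin{equation}\label{near}
|\mu(s)-\nu s^\alpha|+|\lambda(s)-2\nu(\alpha-1)s^\alpha|
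+\bigl|\sqrt{s^3\kappa(s)}-\varepsilon\alpha s^\alpha\bigr|\le\eta s^\alpha\qquad(s>0)
\end{equation}
for a small $\eta$. The laws \eqref{power} satisfy this for every $\eta\ge0$.

\begin{assumption}[Parameter conditions]\label{ass}
Let $\alpha_*=0.6766\ldots$ be the real root of $4\alpha^3-2\alpha^2+\alpha=1$. Assume that
\[
N=2,\quad \tfrac12<\alpha<1,\quad \gamma\ge1,
\qquad\text{or}\qquad
N=3,\quad \alpha_*<\alpha<1,\quad 1\le\gamma\le6\alpha-3 .
\]
With $d=N\alpha-N+1$, assume also that
\begin{equation}\label{window}
2\alpha-1<\frac\varepsilon\nu\le1
\qquad\text{or}\qquad
1<\frac\varepsilon\nu<\frac{2\sqrt d}{(1+d)(2\alpha-1)} .
\end{equation}
\end{assumption}

\begin{theorem}\label{main}
Under Assumption \ref{ass} there are $\eta,\sigma>0$, depending only on $N,\alpha,\nu,\varepsilon$, such that the following holds for \eqref{power}, and more generally for \eqref{near}. Let $\rho_0\ge0$ and $u_0$ be any measurable data with $E_0:=E(\rho_0,u_0)<\infty$.

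\smallskip
\noindent{\rm(i)} System \eqref{nsk} has a solution on $\R^N\times(0,\infty)$ with $\rho>0$ and $(\rho-1,u)\in C^\infty((0,\infty);H^k)$ for every $k$. As $t\to0$,
\[
\rho\to\rho_0\ \text{ in }L^1_{\rm loc},\qquad
\bigl(\sqrt\rho\,u,\nabla\Psi(\rho)\bigr)\to\bigl(\sqrt{\rho_0}\,u_0,\nabla\Psi(\rho_0)\bigr)\ \text{ in }L^2,
\]
and for all $t>0$
\begin{equation}\label{eneq}
E(\rho,u)(t)+\int_0^t\!\!\int_{\R^N}\bigl(2\mu|\mathbb Du|^2+\lambda(\dv u)^2\bigr)dx\,ds=E_0 .
\end{equation}

\noindent{\rm(ii)} With constants that depend on the data only through an upper bound for $E_0$,
\begin{gather}
C^{-1}\min\{t,1\}^{\sigma}\le\rho(x,t)\le C\min\{t,1\}^{-\sigma}\qquad(x\in\R^N,\ t>0),\label{T1}\\
\sup_{t\ge\tau}\|(\rho-1,u)(t)\|_{H^k}\le C_{k,\tau}\qquad(k\in\mathbb N,\ \tau>0),\label{T2}\\
t^{N/4}\|(\rho-1,u)\|_{L^\infty}+t^{1/2}\|\nabla(\rho,u)\|_{L^2}+t\|\nabla^2(\rho,u)\|_{L^2}\le C\qquad(t\ge1).\label{T3}
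\end{gather}

\noindent{\rm(iii)} If the data satisfy \eqref{strongdata}, there is exactly one global strong solution, that is, one solution such that for every $T<\infty$ the density is bounded away from zero on $[0,T]$ and
\begin{equation}\label{class}
\left\{
\begin{aligned}
&\rho-1\in C([0,T];H^3)\cap L^2(0,T;H^4),&&\rho_t\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
&u\in C([0,T];H^2)\cap L^2(0,T;H^3),&&u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{aligned}\right.
\end{equation}
It satisfies {\rm(i)} and {\rm(ii)}, and $\sup_{t\ge0}\bigl(\|\rho^{-1}\|_{L^\infty}+\|\rho-1\|_{H^3}+\|u\|_{H^2}\bigr)<\infty$.
\end{theorem}

\begin{remark}
Part {\rm(iii)} contains the main theorem of \cite{HLZ}. Indeed, $\frac{15\alpha-7}3<6\alpha-3$, and \eqref{old} gives $\beta^2<2(1-\alpha)$, whereas \eqref{window} allows $\beta^2<4\alpha(1-\alpha)$. For example, $N=2$ and $\alpha=\frac34$ admit $0.5<\varepsilon/\nu<1.88$. Assumption \ref{ass} also strictly contains the parameter ranges for $\alpha<1$ in \cite{HM,GHL}, which concern other settings. Parts {\rm(ii)} and {\rm(iii)} answer the question of \cite{HM} for $\alpha<1$.
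\end{remark}

\begin{remark}
Uniqueness is proved only under \eqref{strongdata}, and $\sigma$ is not optimized. We do not reach all ratios $\varepsilon/\nu\le1$, nor the interval $\frac23<\alpha\le\alpha_*$ for $N=3$. Both restrictions come from Lemma \ref{entropy} alone, and we do not know whether they are necessary. For $\gamma$ slightly above $6\alpha-3$, see Remark \ref{super}.
\end{remark}

Section 2 rewrites the system and describes the method. Section 3 contains the a priori estimates, and Section 4 deduces Theorem \ref{main} from them.

\section{Notations, Reformulation, and Outline of the Proof}

\subsection{Notations}

We set $\theta=1-\alpha\in(0,1/N)$, so that $d=1-N\theta$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, and integrals without a domain are over $\R^N$. Our convention is $(\nabla u)_{ij}=\partial_ju_i$, and the divergence of a matrix is taken along rows. The identity matrix is $\mathbb I$. Unless stated otherwise, $c,C>0$ depend only on $N$, $\gamma$, the coefficients and an upper bound for $E_0$. The relation $a\simeq b$ means $ca\le b\le Ca$.

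Besides the Gagliardo--Nirenberg inequalities, we use the Poincar\'e and Morrey inequalities in the following form. If $f\in W^{1,r}(\R^N)$ vanishes outside a set $S$ of finite measure, then
\begin{equation}\label{PM}
\|f\|_r^r\le C|S|^{r/N}\|\nabla f\|_r^r,\qquad\text{and}\qquad
\|f\|_\infty^r\le C|S|^{r/N-1}\|\nabla f\|_r^r\quad\text{if }r>N .
\end{equation}

\subsection{Reformulation}

We use the augmented formulation of \cite{BDD,BCNV}. Define
\[
m(s)=\frac1\varepsilon\int_0^s\sqrt{r\kappa(r)}\,dr,\qquad
\phi=\int_1^\rho\frac{m'(r)}r\,dr,\qquad w=\nabla\phi,\qquad U=(u,w)\in\R^{2N}.
\]
By \eqref{near}, $|m(s)-s^\alpha|+|sm'(s)-\alpha s^\alpha|\le C\eta s^\alpha$. For small $\eta$ we therefore have
\begin{equation}\label{gradrho}
|\nabla\rho|\simeq\rho^{1+\theta}|w|,\qquad
|\nabla\Psi(\rho)|^2=\varepsilon^2\rho|w|^2\simeq|\nabla\rho^{\alpha-1/2}|^2,
\end{equation}
and also $\mu>0$ and $2\mu+N\lambda>0$. Since $\nabla m(\rho)=\rho w$ and $\nabla w$ is symmetric,
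\[
\dv\mathbb K=\varepsilon^2\rho\nabla\bigl(m'\dv w+\tfrac12|w|^2\bigr)
=\varepsilon^2\dv\bigl(m\nabla w+(\rho m'-m)\dv w\,\mathbb I\bigr).
\]
The continuity equation is equivalent to
\begin{equation}\label{phi}
\phi_t=-u\cdot\nabla\phi-m'(\rho)\dv u ,
\end{equation}
and its gradient is $\rho(w_t+u\cdot\nabla w)=-\dv\bigl(m\nabla u^\top+(\rho m'-m)\dv u\,\mathbb I\bigr)$. Thus
\begin{equation}\label{U}
\rho(U_t+u\cdot\nabla U)+(\nabla\rho^\gamma,0)=\dv\bigl(\rho^\alpha\A_\rho\nabla U\bigr).
\end{equation}
Here $\A_\rho$ is linear and smooth in $\rho$. It acts on the space $\mathbb X$ of pairs $X=(A,B)$ of $N\times N$ matrices with $B$ symmetric. Uniformly in $\rho$ we have $|\A_\rho-\A|\le C\eta$, where
\[
\A(A,B)=\bigl(L(\nu A+\nu A^\top+\varepsilon^2B),\,-LA^\top\bigr),\qquad LM=M-\theta(\tr M)\mathbb I .
\]
Let $z\in\mathbb C$ solve $z^2-2\nu z+\varepsilon^2=0$. The effective velocity $u+zw$ has gradient $M=A+zB$, and the corresponding combination of the two components of $\A(A,B)$ is
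\begin{equation}\label{flux}
L\bigl(\nu M+(\nu-z)M^\top\bigr).
\end{equation}
For real $z$ these are the two effective velocities of \cite{BH,GHMZ}.

The quantities to be estimated are, for $q\ge2$,
\[
Y_q=\int\rho|U|^q\,dx,\qquad
D_q=\int\rho^\alpha|U|^{q-2}|\nabla U|^2dx,\qquad
J_q=\int_{\{|U|\ge1\}}\rho^{2\gamma-\alpha}|U|^{q-2}dx .
\]

\subsection{Outline of the Proof}

\begin{itemize}
\item \textbf{Propagation of moments.} We find dissipated functionals comparable to $Y_q$ for $2\le q\le p$, with $p$ slightly above $1/\theta$. Joint moments of the velocity and the density gradient were used in \cite{GHL}, with a different functional. The pointwise algebra is of the kind studied by Cialdea and Maz'ya \cite{CM}.
\item \textbf{Gain of moments.} If $Y_q$ is bounded at one time, then $Y_{q+1/8}$ is bounded at some slightly later time. Finitely many such steps lead from the energy to $Y_p$.
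\item \textbf{Density bounds.} Since $Y_p$ controls $\nabla\rho^{1/p-\theta}$ in $L^p$, Morrey's inequality bounds $\rho$ from both sides. No Nash--Moser iteration is needed.
\item \textbf{Regularity and decay.} Because $p>N$, system \eqref{U} is now subcritical. All derivatives are bounded in terms of $E_0$ and $t$, so rough data can be reached by compactness.
\end{itemize}

The second step is the main new one. Restarting at a good time with a larger exponent is an idea used in \cite{HM}, where one waits until the dissipation is small and the density is nearly constant. We need the gain at arbitrarily small times, when the weight $\rho^\alpha$ in $D_q$ may be arbitrarily small on open sets. In such regions we use transport in place of diffusion: fast fluid can stay in a given cube only briefly. This is the mechanism of the moment lemmas of Lions and Perthame \cite{LP}, applied to one-dimensional fluids in \cite{LPT,GL}. It gives a bound that is uniform over unit cubes but not summable. To sum it, we show that the sets $I_Q$ of times at which a cube $Q$ sees extreme densities satisfy $\sum_Q|I_Q|^{3/4}\le C$.

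\section{A priori estimates}

\subsection{Preliminaries}

Assumption \ref{ass} is in force from now on. We regard $X\in\mathbb X$ as a $2N\times N$ matrix with columns $X_j$. To a function $F$ on $\R^{2N}$ we attach the dissipation form
\[
\mathcal Q_F(U;X)=\sum_{j=1}^NX_j\cdot F''(U)(\A X)_j .
\]
It may be computed in any linear coordinates on $\R^{2N}$.

\begin{lemma}\label{entropy}
There is $p\in(\frac1\theta,\frac1\theta+\frac18]$ such that for every $q\in[2,p]$ some positive, $q$-homogeneous function $F_q\in C^2(\R^{2N}\setminus\{0\})$ satisfies
\begin{equation}\label{coer}
\mathcal Q_{F_q}(U;X)\ge c|U|^{q-2}|X|^2\qquad(U\ne0,\ X\in\mathbb X).
\end{equation}
One can take $F_2=\frac12|u+\nu w|^2+\omega|w|^2$ with some $\omega>0$.
\end{lemma}

\begin{proof}
Put $r_q=1-2/q$, so that $1-r_q^2=4(q-1)/q^2$. We need
\begin{align}
&r_q<\frac\varepsilon\nu,\qquad\theta^2<(1-r_q^2)\,\alpha\Bigl(\frac1{N-1}-\theta\Bigr)&&\text{if }\varepsilon\le\nu,\label{ca}\\
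&r_q<\frac\nu\varepsilon\,\frac{2\sqrt d}{1+d}&&\text{if }\varepsilon>\nu.\label{cb}
\end{align}
At $q=1/\theta$ we have $r_q=2\alpha-1$ and $1-r_q^2=4\alpha\theta$. The second inequality in \eqref{ca} then reads $1-\alpha<4\alpha^3$ for $N=2$, and $1-\alpha<2\alpha^2(2\alpha-1)$ for $N=3$. So Assumption \ref{ass} gives the required conditions at $q=1/\theta$. They are open and become weaker as $q$ decreases, hence they hold on $[2,p]$ for some $p$ as stated.

\emph{Case 1: $\varepsilon\le\nu$.} For $|e|=1$ and $b=\pm\beta$ let
\[
R_{q,b}(e,M)=\bigl(M+(q-2)\,e\otimes M^\top e\bigr):L(M+bM^\top).
\]
After a rotation, $e=e_1$. With $x=M_{11}$ and $y=\sum_{j\ge2}M_{jj}$,
\begin{align*}
R_{q,b}={}&\sum_{j\ge2}\bigl[(q-1)M_{1j}^2+qbM_{1j}M_{j1}+M_{j1}^2\bigr]
+\sum_{2\le i<j}\bigl[M_{ij}^2+2bM_{ij}M_{ji}+M_{ji}^2\bigr]\\
&+(1+b)\Bigl[(q-1)\alpha x^2-q\theta xy+\Bigl(\frac1{N-1}-\theta\Bigr)y^2
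+\sum_{j\ge2}\Bigl(M_{jj}-\frac y{N-1}\Bigr)^2\Bigr].
\end{align*}
The first condition in \eqref{ca} says $q^2b^2<4(q-1)$. The second says that the form in $(x,y)$ has negative discriminant. Thus $R_{q,b}\ge c|M|^2$.

Consider variables $(v_1,v_2)$ with gradients $(M_1,M_2)$ and the decoupled flux
\begin{equation}\label{dec}
\nu\bigl(L(M_1-\beta M_1^\top),\,L(M_2+\beta M_2^\top)\bigr).
\end{equation}
We work on the sphere $|v_1|^2+|v_2|^2=1$. The dissipation form of $|v_1|^q+|v_2|^q$ is
\[
q\nu\bigl(|v_1|^{q-2}R_{q,-\beta}(v_1/|v_1|,M_1)+|v_2|^{q-2}R_{q,\beta}(v_2/|v_2|,M_2)\bigr).
\]
It is nonnegative, and it is positive definite off $\mathcal Z=\{v_1=0\}\cup\{v_2=0\}$. The form of $(|v_1|^2+|v_2|^2)^{q/2}$ equals $q\nu(R_{q,-\beta}+R_{2,\beta})$ where $v_2=0$, and $q\nu(R_{2,-\beta}+R_{q,\beta})$ where $v_1=0$. It is therefore positive definite in a neighborhood of $\mathcal Z$. By compactness and homogeneity,
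\[
F_q=|v_1|^q+|v_2|^q+\delta\bigl(|v_1|^2+|v_2|^2\bigr)^{q/2}
\]
satisfies \eqref{coer} for the flux \eqref{dec} if $\delta>0$ is small.

If $\varepsilon<\nu$, take $v_{1,2}=u+\nu(1\pm\beta)w$. By \eqref{flux}, the flux is exactly \eqref{dec}. If $\varepsilon=\nu$, take $v_1=u+\nu w$ and $v_2=\delta'w$. The flux is then \eqref{dec} minus $\delta'(0,LM_1^\top)$, and the last term is absorbed when $\delta'>0$ is small.

\emph{Case 2: $\varepsilon>\nu$.} Let $z=\nu+i\sqrt{\varepsilon^2-\nu^2}$, $Z=u+zw\in\mathbb C^N$ and $F_q=|Z|^q$. Let $\Sigma$ be the flux \eqref{flux}, and put $\langle M,M'\rangle=\operatorname{Re}(\overline M:M')$. Transposition and $L$ are commuting Hermitian operators, and $\nu-z$ is imaginary. Hence $\langle M,\Sigma\rangle=\nu\langle M,LM\rangle$ and $|\Sigma|=\varepsilon|LM|$. The eigenvalues of $L$ are $1$ and $d$, so
\[
(1+d)\langle M,LM\rangle=|LM|^2+d|M|^2\ge2\sqrt d\,|M||LM| .
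\]
The real Hessian of $F_q$ is $\frac{q^2}2|Z|^{q-2}(\mathrm{Id}+r_qO)$ with $O$ an isometry. Therefore
\[
\mathcal Q_{F_q}\ge\frac{q^2}2|Z|^{q-2}\Bigl(\frac{2\nu\sqrt d}{1+d}-\varepsilon r_q\Bigr)|M||LM| ,
\]
and \eqref{cb} gives \eqref{coer}.

In both cases $F_2$ has the stated form up to a positive factor.
\end{proof}

Fix exponents $2=q_0<q_1<\dots<q_{n-1}=1/\theta<q_n=p$ with gaps at most $\frac18$. Then fix $\eta$ so small that \eqref{coer} holds for these finitely many $q$ with $\A_\rho$ in place of $\A$, uniformly in $\rho$. Below, $q$ always denotes one of the $q_i$.

In the rest of this section, $(\rho,u)$ is a strong solution on $[0,T^*)$ with $(\rho-1,u)\in C^\infty((0,T^*);H^k)$ for all $k$. Such solutions are constructed in Section 4. For them, the integrations by parts below are legitimate and each $Y_q$ is continuous on $[0,T^*)$.

\begin{proposition}\label{energy}
Identity \eqref{eneq} holds, and
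\begin{gather}
\sup_t\Bigl(Y_2+\int\Pi(\rho)\,dx\Bigr)+\int_0^{T^*}\Bigl(D_2+\int\rho^{\gamma+\alpha-3}|\nabla\rho|^2dx\Bigr)dt\le C,\label{E1}\\
\sup_t\Bigl(\bigl|\{\rho\notin[\tfrac34,\tfrac32]\}\bigr|+\int_{\{\rho>2\}}(\rho^\gamma+\rho^r)\,dx\Bigr)\le C_r .\label{E2}
\end{gather}
Here $r=6\alpha-3$ if $N=3$, and $r<\infty$ is arbitrary if $N=2$.
\end{proposition}

\begin{proof}
The continuity equation gives $\int u\cdot\nabla\rho^\gamma\,dx=\frac d{dt}\int\Pi(\rho)\,dx$. Multiplying \eqref{U} by $(u,\varepsilon^2w)$ yields \eqref{eneq}. Multiplying it by $F_2'(U)$ yields
\[
\frac d{dt}\int\bigl(\rho F_2(U)+\Pi(\rho)\bigr)dx+cD_2+\nu\int w\cdot\nabla\rho^\gamma\,dx\le0,
\]
and hence \eqref{E1}. Outside $[\frac34,\frac32]$ we have $\Pi(s)\ge c(1+s^\gamma)$, which bounds the measure and the integral of $\rho^\gamma$ in \eqref{E2}. By \eqref{gradrho}, the function $(\rho^{\alpha-1/2}-(3/2)^{\alpha-1/2})_+$ has gradient bounded in $L^2$, and it vanishes outside a set of bounded measure. Sobolev's inequality then bounds the integral of $\rho^r$.
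\end{proof}

\begin{lemma}\label{wlemma}
At every time, $\int\rho^{1+\theta}|w|^{q+2}dx\le CD_q$.
\end{lemma}

\begin{proof}
Call the integral $W$. Since $w$ is a positive multiple of $\nabla\rho$ and $1+\theta+\alpha=2$,
\[
cW\le\int|w|^qw\cdot\nabla\rho\,dx=-\int\rho\dv(|w|^qw)\,dx
\le C\int\rho|w|^q|\nabla w|\,dx\le CW^{1/2}D_q^{1/2}.\qedhere
\]
\end{proof}

The next lemma is the only place where the upper bound on $\gamma$ is used. The role of $\|\rho\|_\infty^{5\alpha-3}$ at the endpoint $\gamma=6\alpha-3$ was observed in \cite{GHL}.

\begin{lemma}\label{pressure}
At every time, $J_q\le C(1+D_2)(1+Y_q)$.
\end{lemma}

\begin{proof}
Since $2\gamma-\alpha\ge1$, the set $\{\rho\le4\}$ contributes at most $CY_q$. On $\{\rho>4\}$ we use
\begin{equation}\label{young}
\rho^{1+2a}|U|^{q-2}\le\rho|U|^q+\rho^{1+qa}.
\end{equation}
For $N=2$, take $1+2a=2\gamma-\alpha$ and apply \eqref{E2}.

Let $N=3$ and $a=3\alpha-2$. Then $2\gamma-\alpha\le(5\alpha-3)+(1+2a)$. By \eqref{young}, it suffices to show
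\begin{equation}\label{AB}
\|\rho\|_\infty^{5\alpha-3}\le C(1+D_2),\qquad\int_{\{\rho>4\}}\rho^{1+qa}dx\le CY_q .
\end{equation}
For $R\ge2$ let $\Omega_R=\{\rho>R\}$ and $f_R=\min\{(\rho/R-1)_+,1\}$. Then $f_R$ vanishes off $\Omega_R$, equals $1$ on $\Omega_{2R}$, and satisfies
\begin{equation}\label{fR}
|\nabla f_R|\le CR^\theta|w|\,\mathbf 1_{\{R<\rho<2R\}} .
\end{equation}
By \eqref{E2}, $|\Omega_R|^{1/3}\le CR^{1-2\alpha}$. If $\|\rho\|_\infty\ge4$, choose $R=\frac12\|\rho\|_\infty$. Then \eqref{PM} and Lemma \ref{wlemma} give
\[
1\le C|\Omega_R|^{1/3}\|\nabla f_R\|_4^4\le CR^{1-2\alpha}R^{3\theta-1}D_2=CR^{3-5\alpha}D_2 .
\]
This is the first bound in \eqref{AB}. For any $R\ge2$, \eqref{PM} also gives
\[
|\Omega_{2R}|\le C|\Omega_R|^{q/3}\|\nabla f_R\|_q^q\le CR^{-1-qa}\int_{\{R<\rho<2R\}}\rho|w|^q\,dx .
\]
Multiplying by $(4R)^{1+qa}$ and summing over $R=2,4,8,\dots$ proves the second bound.
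\end{proof}

\subsection{Propagation and gain of moments}

In Propositions \ref{prop}--\ref{gain}, $I=[s,s']\subset[0,T^*)$ is any interval of length at most $1$, and
\[
K=1+Y_q(s).
\]

\begin{proposition}\label{prop}
We have $\displaystyle\sup_IY_q+\int_I(D_q+J_q)\,dt\le CK$.
\end{proposition}

\begin{proof}
Let $F=\zeta F_q$, where $0\le\zeta\le1$ is smooth, vanishes for $|U|\le1$ and equals $1$ for $|U|\ge2$. Put $\mathcal Y=1+\int\rho F(U)\,dx$. By \eqref{E1}, $\mathcal Y\simeq1+Y_q$. The dissipation form of $F$ is at least $c|U|^{q-2}|X|^2-C|X|^2$. Multiply \eqref{U} by $F'(U)$ and integrate the diffusion and pressure terms by parts. This gives
\[
\mathcal Y'+cD_q\le CD_2+C\int_{\{|U|\ge1\}}\rho^\gamma|U|^{q-2}|\nabla U|\,dx\le CD_2+\frac c2D_q+CJ_q .
\]
By Lemma \ref{pressure}, $\mathcal Y'+\frac c2D_q+J_q\le C(1+D_2)\mathcal Y$. Since $\int_I(1+D_2)\,dt\le C$, Gronwall's inequality concludes the proof.
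\end{proof}

Let $Q$ range over the cubes $k+[0,1]^N$, $k\in\mathbb Z^N$. We first gain half a moment on each cube.

\begin{proposition}\label{local}
If $q\le1/\theta$, then $\displaystyle\sup_Q\int_I\!\int_Q\rho|U|^{q+1/2}\,dx\,dt\le CK$.
\end{proposition}

\begin{proof}
By \eqref{E2}, $\int_Q\rho\,dx\le C$. Since $q\theta\le1$, we have $(q+\frac12)(1+\theta)\le q+2$, and so
\[
\rho|w|^{q+1/2}\le\rho+\bigl(\rho^{1+\theta}|w|^{q+2}\bigr)^{1/(1+\theta)}\le\rho+1+\rho^{1+\theta}|w|^{q+2}.
\]
Lemma \ref{wlemma} and Proposition \ref{prop} give the claim for $w$.

Now fix a component $u_j$. Let $G$ be smooth, odd and nondecreasing, with $G=0$ on $[-1,1]$ and $G(y)=y^{q-1/2}$ for $y\ge2$. Let $\psi(x)=\arctan(x_j-k_j)$. Then $\psi$ and $\nabla\psi$ are bounded, $\partial_j\psi>0$ everywhere, and $\partial_j\psi\ge\frac12$ on $Q$. By \eqref{U},
\[
\rho(\partial_t+u\cdot\nabla)u_j=\dv T_j,\qquad |T_j|\le C(\rho^\alpha|\nabla U|+\rho^\gamma).
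\]
The function $G'(u_j)$ has compact support in $x$, so
\begin{equation}\label{moment}
\int\rho\,u_jG(u_j)\,\partial_j\psi\,dx
=\frac d{dt}\int\rho\,\psi\,G(u_j)\,dx+\int T_j\cdot\nabla\bigl(\psi G'(u_j)\bigr)dx .
\end{equation}
The integral under the time derivative is bounded by $CY_q$. Moreover,
\[
|\nabla(\psi G'(u_j))|\le C\,\mathbf 1_{\{|U|\ge1\}}\bigl(|U|^{q-2}|\nabla U|+|U|^{q-3/2}\bigr).
\]
The last integrand in \eqref{moment} is thus at most
\[
C\,\mathbf 1_{\{|U|\ge1\}}\bigl(\rho^{\frac\alpha2}|\nabla U|+\rho^{\gamma-\frac\alpha2}\bigr)|U|^{\frac{q-2}2}
\cdot\rho^{\frac\alpha2}\bigl(|U|^{\frac{q-2}2}|\nabla U|+|U|^{\frac{q-1}2}\bigr),
\]
and its integral is at most
\[
C(D_q+J_q)+C\int_{\{|U|\ge1\}}\rho^\alpha|U|^{q-1}dx .
\]
In the last integral, the set $\{\rho\ge\frac12\}$ contributes at most $CY_q$. The set $\{\rho<\frac12\}$ has bounded measure. There we use $q-1\le\alpha q$, which for $|U|\ge1$ gives
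\[
\rho^\alpha|U|^{q-1}\le(\rho|U|^q)^\alpha\le1+\rho|U|^q .
\]
Integrating \eqref{moment} over $I$ and using Proposition \ref{prop}, we find $\int_I\int_Q\rho\,u_jG(u_j)\,dx\,dt\le CK$. Since $|y|^{q+1/2}\le yG(y)+C$, the claim follows.
\end{proof}

\begin{proposition}\label{gain}
If $q\le1/\theta$, then $\displaystyle\int_IY_{q+1/8}\,dt\le CK^2$.
\end{proposition}

\begin{proof}
Let $I_Q$ be the set of $t\in I$ such that $\rho(x,t)\notin(\frac12,2)$ for some $x\in Q$.

\smallskip
\noindent\textbf{Step 1: The size of $I_Q$.}
Choose a smooth function $0\le H\le1$ with $H=0$ on $[\frac34,\frac32]$ and $H=1$ outside $(\frac12,2)$, and put $h=H(\rho)$. By \eqref{E2}, $h$ vanishes outside a set of bounded measure. Where $H'(\rho)\ne0$ we have $\rho\simeq1$. From $h_t=-H'(\rho)(u\cdot\nabla\rho+\rho\dv u)$ and Lemma \ref{wlemma},
\[
\|h\|_1\le C,\qquad\|h_t\|_1\le C(Y_2+D_2^{1/2}),\qquad\|h\|_{W^{1,4}}^4\le C(1+D_2).
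\]
Define
\[
a_Q=\sup_{t\in I}\int_Qh\,dx\le1,\qquad b_Q=\int_I\|h\|_{W^{1,4}(Q)}^4\,dt .
\]
Since $a_Q\le\int_Qh(s)\,dx+\int_I\int_Q|h_t|\,dx\,dt$, estimate \eqref{E1} gives $\sum_Q(a_Q+b_Q)\le C$. On a unit cube, the Gagliardo--Nirenberg inequality reads
\[
\|h\|_{L^\infty(Q)}^{4+\frac{4-N}N}\le C\|h\|_{L^1(Q)}^{\frac{4-N}N}\|h\|_{W^{1,4}(Q)}^4 .
\]
The left side equals $1$ for $t\in I_Q$, and $\frac{4-N}N\ge\frac13$. Hence $|I_Q|\le Ca_Q^{1/3}b_Q$, and
\begin{equation}\label{count}
\sum_Q|I_Q|^{3/4}\le C\sum_Qa_Q^{1/4}b_Q^{3/4}\le C .
\end{equation}

\noindent\textbf{Step 2: Times in $I_Q$.}
H\"older's inequality and Propositions \ref{prop} and \ref{local} give
\[
\int_{I_Q}\!\int_Q\rho|U|^{q+1/8}
\le\Bigl(\int_{I_Q}\!\int_Q\rho|U|^q\Bigr)^{3/4}\Bigl(\int_I\!\int_Q\rho|U|^{q+1/2}\Bigr)^{1/4}
\le CK|I_Q|^{3/4}.
\]
By \eqref{count}, the sum over $Q$ is at most $CK$.

\smallskip
\noindent\textbf{Step 3: The remaining times.}
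If $t\in I\setminus I_Q$, then $\frac12<\rho<2$ on $Q$. For $f=|U|^{q/2}$ we have $\|f\|_{L^2(Q)}^2\le CK$, and
\begin{align*}
\int_Q\rho|U|^{q+1/8}dx&\le2\int_Q\bigl(f^2+f^{2+4/N}\bigr)dx
\le C\bigl(1+\|f\|_{L^2(Q)}^{4/N}\bigr)\|f\|_{H^1(Q)}^2\\
&\le CK\int_Q\bigl(\rho|U|^q+\rho^\alpha|U|^{q-2}|\nabla U|^2\bigr)dx .
\end{align*}
After integration in time and summation over $Q$, this is at most $CK\int_I(Y_q+D_q)\,dt\le CK^2$.
\end{proof}

\begin{corollary}\label{Yp}
For $0<t<T^*$ we have $Y_p(t)\le C\min\{t,1\}^{-2^n}$ and $Y_p(t)\le C(1+Y_p(0))$.
\end{corollary}

\begin{proof}
Let $\tau=\min\{t,1\}$ and $s_0=t-\tau$. By \eqref{E1}, $Y_{q_0}(s_0)\le C$. For $i<n$ we have $q_i\le1/\theta$ and $Y_{q_{i+1}}\le Y_{q_i}+Y_{q_i+1/8}$. Propositions \ref{prop} and \ref{gain} therefore provide a time $s_{i+1}\in[s_i,s_i+\tau/n]$ with
\[
1+Y_{q_{i+1}}(s_{i+1})\le C\tau^{-1}\bigl(1+Y_{q_i}(s_i)\bigr)^2 .
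\]
After $n$ steps, $s_n\le t$ and $Y_p(s_n)\le C\tau^{-2^n}$. Proposition \ref{prop} on $[s_n,t]$ gives the first bound. The second follows from the first if $t\ge1$, and from Proposition \ref{prop} if $t\le1$.
\end{proof}

\subsection{Upper and positive lower bounds for the density}

\begin{proposition}\label{density}
There is $\sigma_0=\sigma_0(N,\alpha,p)$ such that $\|\rho\|_\infty+\|\rho^{-1}\|_\infty\le C(1+Y_p)^{\sigma_0}$ at every time. In particular, \eqref{T1} holds on $(0,T^*)$ with $\sigma=2^n\sigma_0$.
\end{proposition}

\begin{proof}
Let $\xi=\theta-1/p>0$. By \eqref{gradrho}, $|\nabla\rho^{-\xi}|^p\simeq\rho|w|^p$. The function $(\rho^{-\xi}-2^\xi)_+$ vanishes outside a set of bounded measure, and $p>N$. So \eqref{PM} gives $\|\rho^{-1}\|_\infty^{p\xi}\le C(1+Y_p)$.

If $R=\frac12\|\rho\|_\infty\ge2$, apply \eqref{PM} to $f_R$. In both dimensions we have \eqref{fR} and $|\Omega_R|\le C/R$, so
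\[
1\le CR^{1-p/N}R^{p\theta-1}Y_p=CR^{-p(1/N-\theta)}Y_p .
\]
Since $\theta<1/N$, this bounds $R$ by a power of $Y_p$. The last assertion follows from Corollary \ref{Yp}.
\end{proof}

\subsection{Higher-order estimates}

Dividing \eqref{U} by $\rho$ and using $\nabla\rho=\rho w/m'(\rho)$, we obtain
\begin{equation}\label{par}
U_t=\dv\bigl(\rho^{-\theta}\A_\rho\nabla U\bigr)+\Gamma(\rho)[U,\nabla U]-\bigl(g(\rho)w,0\bigr).
\end{equation}
Here $g(\rho)=\gamma\rho^{\gamma-1}/m'(\rho)$, and $\Gamma(\rho)$ is bilinear and smooth in $\rho$. Set
\[
\mathcal G_k=\sum_{i_1,\dots,i_k}\int F_2(\partial_{i_1}\cdots\partial_{i_k}U)\,dx\simeq\|\nabla^kU\|_2^2 .
\]

\begin{proposition}\label{higher}
Suppose that $\|\rho\|_\infty+\|\rho^{-1}\|_\infty+\|U\|_2+\|U\|_p\le\Lambda$ on a time interval starting at $s$. Then for every $k\ge1$, on that interval,
\begin{gather}
\mathcal G_k'+c\|\nabla^{k+1}U\|_2^2\le C,\label{H1}\\
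\mathcal G_k(t)\le C+C\min\{\mathcal G_k(s),(t-s)^{-k}\}.\label{H2}
\end{gather}
The constants depend only on $\Lambda$, $k$ and the parameters and coefficients of the system.
\end{proposition}

\begin{proof}
Give the product $\prod_i|\nabla^{j_i}U|$ the weight $\ell=\sum_i(j_i+1)$. We claim that, if there are at least two factors,
\begin{equation}\label{prod}
\Bigl\|\prod_i|\nabla^{j_i}U|\Bigr\|_2\le C\|\nabla^{\ell-1}U\|_2^\vartheta\qquad\text{for some }\vartheta\in(0,1).
\end{equation}
To see this, use H\"older's inequality with exponents $s_i=2\ell/(j_i+1)$, followed by
\[
\|\nabla^{j_i}U\|_{s_i}\le C\|\nabla^{\ell-1}U\|_2^{\vartheta_i}\|U\|_r^{1-\vartheta_i},
\qquad\vartheta_i=\frac{j_i-N/s_i+N/r}{\ell-1-N/2+N/r}.
\]
For $r=N$ we get $\vartheta_i=(j_i+1)/\ell$. These numbers have sum $1$ and lie in the open admissible intervals $(\frac{j_i}{\ell-1},1)$. For $r\in(N,p]$ close to $N$ they remain admissible and are strictly smaller. Since $\|U\|_r\le\Lambda$, this proves \eqref{prod}.

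Apply $k$ derivatives $\partial^k$ to \eqref{par}, multiply by $F_2'(\partial^kU)$, and integrate each term on the right by parts once. As $\nabla\partial^kw$ is symmetric, \eqref{coer} with $q=2$ gives
\[
\mathcal G_k'+c\|\nabla^{k+1}U\|_2^2\le C\|\mathcal R\|_2^2 .
\]
The remainder $\mathcal R$ consists of $[\partial^k,\rho^{-\theta}\A_\rho]\nabla U$, $\nabla^{k-1}(\Gamma[U,\nabla U])$ and $\nabla^{k-1}(gw)$. Each derivative that falls on a function of $\rho$ produces a factor $w$. So the first two expressions are bounded by sums of products of weight $k+2$ with at least two factors, and the third by sums of products of weight $k$. By \eqref{prod} and $\|\nabla^{k-1}U\|_2\le C\|\nabla^{k+1}U\|_2^{(k-1)/(k+1)}$, we get $\|\mathcal R\|_2\le C(1+\|\nabla^{k+1}U\|_2)^{\vartheta}$ for some $\vartheta<1$. Young's inequality gives \eqref{H1}.

Finally, $\mathcal G_k^{1+1/k}\le C\|\nabla^{k+1}U\|_2^2$ by interpolation. Hence $\mathcal G_k'+c\,\mathcal G_k^{1+1/k}\le C$, which implies \eqref{H2}.
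\end{proof}

By Corollary \ref{Yp} and Proposition \ref{density}, Proposition \ref{higher} applies on $[\tau/2,T^*)$ with $\Lambda=C_\tau$. On this interval $\|\rho-1\|_2^2\le C_\tau\int\Pi(\rho)\,dx$. This proves \eqref{T2} on $[\tau,T^*)$.

\begin{proposition}\label{decay}
If $T^*=\infty$, then \eqref{T3} holds.
\end{proposition}

\begin{proof}
Let $V=(\phi,U)$ and $t\ge1$. By \eqref{T1}, \eqref{T2} and \eqref{E1},
\[
\rho\simeq1,\qquad\|V\|_{H^3}\le C,\qquad\int_1^\infty\|\nabla V\|_2^2\,dt\le C .
\]
Freezing the coefficients of \eqref{phi} and \eqref{par} at $\rho=1$ gives
\[
\phi_t+m'(1)\dv u=f_0,\qquad U_t-\dv(\A_1\nabla U)+(g(1)\nabla\phi,0)=f_1+\dv f_2 ,
\]
where $f_i=\Gamma_i(V)\nabla V$ with $\Gamma_i$ smooth and $\Gamma_i(0)=0$. For $k=1,2$ let
\[
\mathcal H_k=\mathcal G_k+\frac{g(1)}{2m'(1)}\|\nabla^k\phi\|_2^2\simeq\|\nabla^kV\|_2^2 .
\]
In $\mathcal H_k'$ the terms coupling $u$ with $\nabla\phi$ through $g(1)$ cancel. Because $\partial_uF_2=u+\nu\nabla\phi$, the pressure contributes $-\nu g(1)\|\nabla^{k+1}\phi\|_2^2$. Using the Gagliardo--Nirenberg inequalities for the products, we obtain
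\begin{align*}
\mathcal H_k'+c\|\nabla^{k+1}V\|_2^2
&\le C\|\nabla^{k-1}(f_0,f_1)\|_2^2+C\|\nabla^kf_2\|_2^2\\
&\le C\|V\|_4^2\|\nabla^kV\|_4^2+C\|V\|_\infty^2\|\nabla^{k+1}V\|_2^2 .
\end{align*}
Since $\|V\|_{H^1}\le C$ and $\frac{2N}{4-N}\ge2$, for any $\delta>0$ we have
\[
\|V\|_4^2\|\nabla^kV\|_4^2\le C\|\nabla V\|_2^{\frac N2}\|\nabla^kV\|_2^{2-\frac N2}\|\nabla^{k+1}V\|_2^{\frac N2}
\le\delta\|\nabla^{k+1}V\|_2^2+C_\delta\|\nabla V\|_2^2\,\mathcal H_k .
\]
So there is $\delta_0>0$ such that, as long as $\|V\|_\infty\le\delta_0$,
\begin{equation}\label{Hk}
\mathcal H_k'+c\,\mathcal H_k^{1+1/k}\le C\|\nabla V\|_2^2\,\mathcal H_k\qquad(k=1,2).
\end{equation}
Interpolation also gives
\begin{equation}\label{inf}
\|V\|_\infty\le C\|\nabla^2V\|_2^{N/4}\le C\|\nabla V\|_2^{N/8}.
\end{equation}

For any $T>0$ there is $t_0\in[1,1+T]$ with $\mathcal H_1(t_0)\le C/T$. While \eqref{Hk} holds after $t_0$, Gronwall's inequality gives $\mathcal H_1\le C/T$. Fix $T$ large in terms of these constants. By \eqref{inf} and continuity, $\|V\|_\infty\le\delta_0$ for all $t\ge t_0$. Then \eqref{Hk} yields $\mathcal H_k(t)\le C(t-t_0)^{-k}$. As $\mathcal H_k$ is bounded, $\mathcal H_k(t)\le Ct^{-k}$ for $t\ge1$. Together with \eqref{inf} and
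\[
\|\nabla^2\rho\|_2\le C(\|\nabla^2\phi\|_2+\|\nabla\phi\|_4^2)\le C\|\nabla^2\phi\|_2,
\]
this proves \eqref{T3}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textbf{Step 1: Local strong solutions.}
Assume \eqref{strongdata}, so that $(\phi_0,U_0)\in H^2$. We use Friedrichs' method. Let $S_\ell$ be the Fourier projection onto the ball of radius $\ell$. Apply $S_\ell$ to the data and to the right sides of \eqref{phi} and of the $u$-component of \eqref{par}. This gives an ordinary differential equation for $(\phi,u)$ in $S_\ell L^2$. The field $U=(u,\nabla\phi)$ then satisfies \eqref{par} with $S_\ell$ in front of the right side. Since $F_2'$ is linear and $S_\ell$ is an orthogonal projection commuting with derivatives, Proposition \ref{higher} holds for these approximations.

Fix a large $\Lambda_0$ and a small $\delta$. As long as $\|(\phi,U)\|_{H^2}\le\Lambda_0$ and $\|\phi-\phi_0\|_\infty\le\delta$, we have $\|\partial_t(\phi,U)\|_2\le C$ and $\mathcal G_2(t)\le\mathcal G_2(0)+Ct$, with $C$ now depending on $\Lambda_0$ and the bounds of $\rho_0$. Interpolation gives $\|\phi(t)-\phi(0)\|_\infty\le Ct^{1-N/4}$. So for large $\ell$ both conditions persist up to a time $T$ depending only on $\inf\rho_0$ and the norms in \eqref{strongdata}.

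By \eqref{H1} and \eqref{par}, $U$ is bounded in $L^\infty H^2\cap L^2H^3$ and $U_t$ in $L^\infty L^2\cap L^2H^1$ on $(0,T)$. The Aubin--Lions lemma gives a limit that solves \eqref{nsk}, and these bounds place it in the class \eqref{class}. By \eqref{H2} and the equations, $(\rho-1,u)\in C^\infty((0,T];H^k)$ for all $k$.

For two strong solutions with the same data, let $(\bar\phi,\bar U)$ be the difference and $y=\int(\bar\phi^2+F_2(\bar U))\,dx$. From \eqref{phi}, \eqref{par} and \eqref{coer},
\[
y'+c\|\nabla\bar U\|_2^2\le C\bigl(1+\|\nabla U_1\|_\infty^2+\|\nabla U_2\|_\infty^2\bigr)y ,
\]
with $C$ depending on the two solutions. The coefficient is integrable in time because $U_1,U_2\in L^2H^3$. Hence $y=0$.

\medskip
\noindent\textbf{Step 2: Proof of (iii).}
Let $T^*$ be the maximal existence time. Since $Y_p(0)<\infty$, Corollary \ref{Yp} and Proposition \ref{density} bound $\|\rho\|_\infty$, $\|\rho^{-1}\|_\infty$ and $\|U\|_p$ on $[0,T^*)$, independently of $T^*$. Then \eqref{E1} and \eqref{H2} bound $\|(\phi,U)\|_{H^2}$ in the same way. By Step 1, $T^*=\infty$. Section 3 gives \eqref{eneq} and \eqref{T1}--\eqref{T3}.

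\medskip
\noindent\textbf{Step 3: Approximation of finite-energy data.}
Now assume only $E_0<\infty$. Replacing $\rho_0$ by $\tilde\rho=\min\{\max\{\rho_0,1/\ell\},\ell\}$ increases neither $\Pi(\rho_0)$ nor $|\nabla\Psi(\rho_0)|$, and $\Psi(\tilde\rho)-\Psi(1)\in H^1$. By cutting off and mollifying, we approximate this function in $H^1$ by $C_c^\infty$ functions whose associated densities still lie in $[1/\ell,\ell]$. On that interval $\Pi$ is a smooth function of $\Psi-\Psi(1)$ with a double zero at the origin, so $\int\Pi$ converges as well. We also approximate $\sqrt{\rho_0}\,u_0$ in $L^2$ by $C_c^\infty$ fields. A diagonal choice yields data with $\rho_0^\ell>0$, $(\rho_0^\ell-1,u_0^\ell)\in C_c^\infty$ and
\[
\rho_0^\ell\to\rho_0\ \text{in }L^1_{\rm loc},\qquad
\sqrt{\rho_0^\ell}\,u_0^\ell\to\sqrt{\rho_0}\,u_0\ \text{in }L^2,\qquad
\limsup_{\ell\to\infty}E(\rho_0^\ell,u_0^\ell)\le E_0 .
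\]
The corresponding global solutions satisfy \eqref{T1}--\eqref{T3} uniformly in $\ell$. By the equations, all their time derivatives are also bounded in every $H^k$ for $t\ge\tau>0$. A subsequence converges in $C^\infty_{\rm loc}(\R^N\times(0,\infty))$. The limit $(\rho,u)$ solves \eqref{nsk}, has the regularity stated in (i), and satisfies (ii). By Fatou's lemma, $E(\rho,u)(t)\le E_0$.

\medskip
\noindent\textbf{Step 4: The initial trace.}
Let $\chi\in C_c^\infty(\R^N)$. By \eqref{U}, the momentum flux is bounded by $C(\rho|u|^2+\rho^\gamma+\rho^\alpha|\nabla U|)$. Proposition \ref{energy} thus gives
\[
\Bigl|\frac d{dt}\int\rho^\ell\chi\,dx\Bigr|+\Bigl|\frac d{dt}\int\rho^\ell u^\ell\chi\,dx\Bigr|\le C_\chi\bigl(1+(D_2^\ell)^{1/2}\bigr).
\]
These integrals are therefore uniformly $\frac12$-H\"older continuous on $[0,1]$. Hence $(\rho,\rho u)(t)\to(\rho_0,\rho_0u_0)$ in distributions as $t\to0$.

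The functions $\rho(t)^{\alpha-1/2}$ are bounded in $H^1_{\rm loc}$. The functions $\rho(t)$ are locally equi-integrable, because $\Pi$ is superlinear. By the theorems of Rellich and Vitali, $\rho(t)\to\rho_0$ in $L^1_{\rm loc}$. Consequently $\nabla\Psi(\rho(t))\rightharpoonup\nabla\Psi(\rho_0)$ in $L^2$.

Let $\Xi$ be a weak $L^2$ limit of $\sqrt\rho\,u$ along a sequence $t_j\to0$. Then $\sqrt{\rho_0}\,\Xi=\rho_0u_0$, so $\Xi=\sqrt{\rho_0}\,u_0$ on $\{\rho_0>0\}$. Lower semicontinuity of each of the three parts of the energy gives
\[
E_0+\frac12\int_{\{\rho_0=0\}}|\Xi|^2dx\le\liminf_jE(\rho,u)(t_j)\le\limsup_jE(\rho,u)(t_j)\le E_0 .
\]
It follows that $\Xi=\sqrt{\rho_0}\,u_0$ almost everywhere and that each part of the energy converges. The weak convergences in $L^2$ are therefore strong. The energy identity holds between any two positive times by smoothness. Letting the first time tend to zero gives \eqref{eneq}. This completes the proof. \qed

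\begin{remark}\label{super}
Let $N=3$ and let $\alpha,\nu,\varepsilon$ be as in Assumption \ref{ass}. For every $\Lambda$ there is $\delta>0$ such that a unique global strong solution also exists when $6\alpha-3<\gamma\le6\alpha-3+\delta$ and
\[
\|\rho_0^{-1}\|_\infty+\|\rho_0-1\|_{H^3}+\|u_0\|_{H^2}\le\Lambda .
\]
Indeed, as long as $\|\rho\|_\infty^\delta\le2$, Lemma \ref{pressure} remains true with its constant multiplied by $4$. The other constants in Sections 3.1--3.3 are uniform for $\delta\le1$. On that time interval, Corollary \ref{Yp} and Proposition \ref{density} give $\rho\le C(\Lambda)$. If $C(\Lambda)^\delta<2$, the condition persists up to $T^*$ by continuity, and Step 2 applies.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AHS} P. Antonelli, L. E. Hientzsch, S. Spirito, Global existence of finite energy weak solutions to the quantum Navier--Stokes equations with non-trivial far-field behavior, J. Differential Equations 290 (2021), 147--177.
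\bibitem{AS} P. Antonelli, S. Spirito, Global existence of finite energy weak solutions of quantum Navier--Stokes equations, Arch. Ration. Mech. Anal. 225 (2017), 1161--1199.
\bibitem{BDD} S. Benzoni-Gavage, R. Danchin, S. Descombes, On the well-posedness for the Euler--Korteweg model in several space dimensions, Indiana Univ. Math. J. 56 (2007), 1499--1579.
\bibitem{BCNV} D. Bresch, F. Couderc, P. Noble, J.-P. Vila, A generalization of the quantum Bohm identity: hyperbolic CFL condition for Euler--Korteweg equations, C. R. Math. 354 (2016), 39--43.
\bibitem{BDL} D. Bresch, B. Desjardins, C.-K. Lin, On some compressible fluid models: Korteweg, lubrication, and shallow water systems, Comm. Partial Differential Equations 28 (2003), 843--868.
\bibitem{BH} C. Burtea, B. Haspot, Vanishing capillarity limit of the Navier--Stokes--Korteweg system in one dimension with degenerate viscosity coefficient and discontinuous initial density, arXiv:2104.10915.
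\bibitem{CM} A. Cialdea, V. Maz'ya, Criteria for the $L^p$-dissipativity of systems of second order differential equations, Ric. Mat. 55 (2006), 233--265.
\bibitem{DS} J. E. Dunn, J. Serrin, On the thermomechanics of interstitial working, Arch. Ration. Mech. Anal. 88 (1985), 95--133.
\bibitem{GL} P. Germain, P. G. LeFloch, The finite energy method for compressible fluids. The Navier--Stokes--Korteweg model, arXiv:1212.5347.
\bibitem{GHL} Y. Gu, X. Huang, M. Lei, Large-data global strong solutions to the multidimensional compressible Navier--Stokes--Korteweg equations with degenerate viscosity and far-field vacuum, arXiv:2612.28279.
\bibitem{GHMZ} Y. Gu, X. Huang, W. Meng, H. Zhou, Global-in-time strong solutions for the 2D and 3D generalized compressible Navier--Stokes--Korteweg system with arbitrarily large initial data, arXiv:2603.11762.
\bibitem{HGL} X. Huang, Y. Gu, M. Lei, Global strong solutions with large initial data for the Cauchy problem of the multi-dimensional compressible Navier--Stokes--Korteweg system, arXiv:2602.10700.
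\bibitem{HLZ} X. Huang, M. Lei, H. Zhou, On the Cauchy problem for the multi-dimensional compressible Navier--Stokes--Korteweg system: Global strong solutions with arbitrarily large initial data, arXiv:2604.23652.
\bibitem{HM} X. Huang, W. Meng, On the large-time behavior of strong solutions to the generalized compressible Navier--Stokes--Korteweg system in 2D and 3D for arbitrarily large initial data, arXiv:2608.10546.
\bibitem{HMZ} X. Huang, W. Meng, X. Zhang, Global regularity of the multi-dimensional compressible Navier--Stokes--Korteweg system with large initial data, arXiv:2602.00455.
\bibitem{HMZ2} X. Huang, W. Meng, X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy condition under spherical symmetry, arXiv:2512.15029.
\bibitem{J} A. J\"ungel, Global weak solutions to compressible Navier--Stokes equations for quantum fluids, SIAM J. Math. Anal. 42 (2010), 1025--1045.
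\bibitem{K} D. J. Korteweg, Sur la forme que prennent les \'equations du mouvement des fluides si l'on tient compte des forces capillaires, Arch. N\'eerl. Sci. Exactes Nat. (2) 6 (1901), 1--24.
\bibitem{LV} I. Lacroix-Violet, A. Vasseur, Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit, J. Math. Pures Appl. 114 (2018), 191--210.
\bibitem{LLX} H.-L. Li, J. Li, Z. Xin, Vanishing of vacuum states and blow-up phenomena of the compressible Navier--Stokes equations, Comm. Math. Phys. 281 (2008), 401--444.
\bibitem{LP} P.-L. Lions, B. Perthame, Lemmes de moments, de moyenne et de dispersion, C. R. Acad. Sci. Paris S\'er. I 314 (1992), 801--806.
\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994), 415--431.
\end{thebibliography}

\end{document}
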